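# Generic uniqueness and uniqueness by noise for a nonconvex rate-independent PDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rate-independent equation with $L^1$ dissipation and a nonconvex Ginzburg–Landau energy, with multiplicative noise in the state and Brownian noise in the load. We construct minimal and maximal probabilistically strong Balanced Viscosity solutions. They coincide for all but countably many loads on every line with positive direction. If the load has one spatially positive Brownian component, of any size and independent of the state noise, they coincide for every load. Whenever they coincide, the whole vanishing-viscosity family converges, and its limit does not depend on the local viscosity law. Generic uniqueness is new also without noise.

## 1. Introduction

On a bounded domain $D\subset\mathbb R^d$, $d\le3$, consider

$$\operatorname{Sign}(\partial_t z)\ni \Delta u-W'(x,u)+\ell,\qquad du=dz+\sum_k g_k(x,u)\,dB^k,\qquad \ell=f+\sum_k b_kB^k. \tag{1.1}$$

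Here $\operatorname{Sign}=\partial|\cdot|$, the $B^k$ are independent Brownian motions, and $W$ may be a double well of any depth. The splitting $du=dz+\text{noise}$ is that of Scarpa and Stefanelli [SS]. Without noise, (1.1) becomes

$$\operatorname{Sign}(\partial_tu)-\Delta u+W'(x,u)\ni f, \tag{1.2}$$

the prototype of the vanishing-viscosity theory of rate-independent systems. Its solutions jump in time.

### Previous results

*With noise.* Scarpa and Stefanelli [SS] obtain parametrized martingale solutions when the dissipation is a Hilbert norm. They do not prove uniqueness. They single out $L^1$ dissipations as relevant to applications but out of reach of their analysis. Orrieri, Scarpa and Stefanelli [OSS] prove uniqueness in law for the limits of a given approximation of a doubly nonlinear equation with rough additive noise. Their coercivity assumption excludes rate independence.

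*Without noise.* Mielke and Zelik [MZ] and Mielke, Rossi and Savaré [MRS], following [EM], prove that viscous approximations of (1.2) converge along subsequences. The limits are the Balanced Viscosity (BV) solutions of [MRS]. Uniqueness is known for smooth uniformly convex energies [MT], and for nonconvexity too mild to produce jumps [RSS]. Courte and Dondl [CD] prove a strict comparison principle, which for (1.2) requires $W$ to be convex. For scalar ordinary differential inclusions with monotone loads, BV solutions are described explicitly in [RS]. I know of no uniqueness theorem, or theorem on convergence of the whole viscous family, for (1.1) or (1.2) with jumps and non-monotone loads.

### What is new

We prove the following for the jumping regime.

1. Equation (1.1) has probabilistically strong solutions in the original time variable, with a pathwise energy balance. They obey a strict comparison principle.
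2. For generic loads the solution is pathwise unique, depends continuously on the load, and is the limit of all the local viscous regularizations defined below.
3. One positive Brownian component in the load removes every exceptional load. The solution then depends on the load in a Lipschitz way in the mean.

Section 11 shows that exceptional loads exist, both without noise and with state noise alone. The proofs use the scalar, local structure of (1.1). They do not cover systems or the Hilbert-norm dissipation of [SS].

### Method

We first show that the energy balance forbids a solution to cross, even during a jump, a profile on which the force is strictly below the friction threshold. The proof applies the chain rule to the energy minus an obstacle functional. We then let two solutions with strictly ordered loads serve alternately as barriers for each other, so their jumps never have to be synchronized.

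Order preservation is familiar in depinning as Middleton's no-passing rule [Mi]. The countability argument is modelled on generic non-fattening in level-set flows. Selection by noise for curvature flow was found in [DLN, SY]. The flow transformation is as in [LS]. Lemma 5.1 and the reparametrization in Section 9 adapt ideas from [AGS, EM, MRS].

## 2. Setting and results

Let $D$ be smooth, and fix homogeneous Dirichlet or Neumann conditions. Accordingly let $V=H^1_0(D)$ or $H^1(D)$, with $(u,v)_V=\int\nabla u\cdot\nabla v+uv$. Let $V_2$ consist of the $H^2$ functions satisfying the boundary condition, and put
$$X=\{u\in V_2:\Delta u\in L^\infty\},\qquad \|u\|_X=\|(1-\Delta)u\|_\infty .$$
We have $V\subset L^6$ and $X\subset W^{2,4}$. The embeddings $V_2\subset V\cap C(\bar D)$ and $W^{2,4}\subset C^1(\bar D)$ are compact. We write $\|\cdot\|_p$ for the $L^p(D)$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and its extension to $V^*\times V$.

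Fix $T>0$ and a filtered probability space satisfying the usual conditions and carrying independent Brownian motions $B=(B^k)_{k\ge1}$. Primes denote derivatives in the state variable $r$. We assume:

**(H1)** $W,W',W''$ are continuous on $\bar D\times\mathbb R$, and for some $L>0$
$$-L\le W''(x,r)\le L(1+r^2),\qquad rW'(x,r)\ge r^2/L-L .$$

**(H2)** $g_k\in C_b^4(\mathbb R^{d+1})$, and $g_k(\cdot,r)$ satisfies the boundary condition for every $r$. Also $b_k\in C(\bar D)$, and the numbers $a_k=\|g_k\|_{C^4_b}+\|b_k\|_\infty$ are summable.

**(H3)** $u_0\in X$, $f\in C^1([0,T];C(\bar D))$, and $\|\Delta u_0-W'(u_0)+f(0)\|_\infty<1$.

We keep $u_0$ fixed and call any $f$ satisfying (H3) a *load*. Put $L_1=L+1$, $G_k(u)=g_k(\cdot,u)$, and
$$E(t,u)=\int_D\tfrac12|\nabla u|^2+W(x,u)-\ell(t)u,\qquad F(t,u)=-D_uE=\Delta u-W'(u)+\ell(t).$$
The *excess force* is $e(t,u)=\|(|F(t,u)|-1)^+\|_2$ for $u\in V_2$, and $+\infty$ otherwise. A state is *stable* if $e(t,u)=0$.

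**Jump cost.** A *transition of length $S$ at time $t$* is a bounded curve $\theta:[0,S]\to V$ such that
$$\|\theta(s_2)-\theta(s_1)\|_1+c\,\|\theta(s_2)-\theta(s_1)\|_2\le s_2-s_1 \tag{2.1}$$
for all $s_1<s_2$ and all finite $c$ with $0\le c\le\inf_{(s_1,s_2)}e(t,\theta(\cdot))$. Let $\operatorname{cost}_t(u,\tilde u)$ be the infimum of the lengths of transitions from $u$ to $\tilde u$. This is the Finsler cost $\inf\int\|\dot\theta\|_1+e(t,\theta)\|\dot\theta\|_2$ of [MRS], written in arclength parametrization.

**Energy input.** For a progressive $V$-valued process $u$ with bounded paths, set $M=\sum_k\int G_k(u)\,dB^k$ and $z=u-M$. With $F$ and $G_k$ evaluated along $u$, define
$$\begin{aligned}\mathcal I(t)={}&-\sum_k\int_0^t\big(\langle F,G_k\rangle+\langle b_k,u\rangle\big)\,dB^k-\int_0^t\langle\dot f,u\rangle\,ds\\&+\sum_k\int_0^t\!\!\int_D\Big(\tfrac12|\nabla G_k|^2+\tfrac12W''(u)G_k^2-b_kG_k\Big)\,dx\,ds .\end{aligned}$$
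The dissipated energy is $\mathcal D(t)=E(0,u_0)+\mathcal I(t)-E(t,u(t))$.

**Definition.** A *BV solution* is an adapted process on $[0,T)$ with càdlàg paths in $V$ and $u(0)=u_0$ such that, almost surely and for all $t$,
$$e(t,u(t))=0, \tag{S}$$
$$\mathcal D(t)=\operatorname{Var}_{L^1}(z;[0,t])+\sum_{0<s\le t}\Big(\operatorname{cost}_s(u(s-),u(s))-\|u(s)-u(s-)\|_1\Big). \tag{E}$$

These are the local stability condition and energy balance of [MRS], with the Itô terms added.

**Viscous problems.** A *viscosity law of size $\varepsilon$* is a measurable $\nu:D\times\mathbb R\to\mathbb R$ with $\nu(x,0)=0$, whose difference quotients in the second variable lie in $[\varepsilon_*,\varepsilon]$ for some $\varepsilon_*>0$. The viscous problem is (1.1) with $\operatorname{Sign}(\partial_tz)+\nu(x,\partial_tz)$ in place of $\operatorname{Sign}(\partial_tz)$, and $u(0)=u_0$. It is uniquely solvable by Proposition 4.1. The *linear law* is $\nu(x,r)=\varepsilon r$. We impose no bound on $\varepsilon/\varepsilon_*$, so different regions, or upward and downward motion, may relax on different time scales.

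**Theorem 1 (existence and comparison).** For every load there are BV solutions $u^-\le u^+$, adapted to the augmented filtration of $B$, such that every BV solution $u$ satisfies $u^-\le u\le u^+$. If two loads satisfy $f<\tilde f$ on $(0,T]\times\bar D$, then any corresponding BV solutions satisfy $u\le\tilde u$.

Call $f$ *well posed* if $u^-=u^+$, that is, if the BV solution is pathwise unique. The proof shows that this property does not depend on the stochastic basis.

**Theorem 2 (generic well-posedness).**

(a) Let $h\in C^1([0,T];C(\bar D))$ be positive on $(0,T]\times\bar D$, for example $h=1$ or $h=t$. Then all but countably many of the loads of the form $f+\lambda h$, $\lambda\in\mathbb R$, are well posed.

(b) Let $f$ be well posed, with solution $u$, and let $1\le p<\infty$. For every sequence of viscosity laws with sizes tending to $0$, the viscous solutions converge to $u$ in probability in $L^p(0,T;V)$. If loads $f_n$ converge uniformly to $f$, any corresponding BV solutions converge to $u$ in $L^p(0,T;V)$ almost surely.

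**Theorem 3 (uniqueness by noise).** Suppose $g_1=0$ and $b_1>0$ on $\bar D$. Then every load is well posed. Moreover, if $|f-\tilde f|\le\lambda\,t\,b_1$ with $0<\lambda\le1$, then
$$\sup_{t<T}\mathbb E\|u(t)-\tilde u(t)\|_1\le C\lambda ,$$
with $C$ independent of $\tilde f$ and $\lambda$.

For instance, $\operatorname{Sign}(\partial_tu)-\Delta u+W'(u)\ni f+\sigma B^1_t$ has exactly one BV solution for every $\sigma>0$ and every load.

**Corollary 4 (the deterministic equation).** Let $h$ be as in Theorem 2. For all but countably many of the loads $f+\lambda h$, equation (1.2) has only one Balanced Viscosity solution in the sense of [MRS], up to its values at jump times. The whole vanishing-viscosity family converges to it in $L^p(0,T;V)$, $p<\infty$, whichever viscosity laws are used.

## 3. Tools

### 3.1 Elliptic bounds

**Lemma 3.1.** If $\|\ell(t)\|_\infty\le R$, then $\{e(t,\cdot)\le R\}$ is bounded in $V_2$ and $\{e(t,\cdot)=0\}$ is bounded in $X$, in terms of $R$. Stable states satisfy $\|u\|_V\le C(1+\|\ell(t)\|_2)$. The excess force is jointly lower semicontinuous in $(\ell(t),u)\in C(\bar D)\times L^2$.

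*Proof.* Testing the definition of $F$ with $u$ gives $\|u\|_V\le C(1+\|F\|_2+\|\ell\|_2)$. Since $V\subset L^6$, this bounds $W'(u)$ in $L^2$, and hence $u$ in $V_2\subset L^\infty$. If $|F|\le1$, it follows that $\Delta u$ is bounded in $L^\infty$. Along a convergent sequence with bounded excess, the forces therefore converge weakly in $L^2$. Semicontinuity follows by convexity. ∎

In particular, a path that is stable and càdlàg in $V$ is bounded in $X$ and càdlàg in $C^1(\bar D)$.

### 3.2 The noise flow

Let $\phi_t(x,r)$ solve $d\phi=\sum_kg_k(x,\phi)\,dB^k$ with $\phi_0=r$. By Kunita's theorem on stochastic flows [K, §4.6], (H2) yields a version for which $(x,r)\mapsto(x,\phi_t(x,r))$ is a $C^2$ diffeomorphism for every $t$. This map, its inverse, and their derivatives up to order two are jointly continuous, and $\phi_t'>0$.

For $x\in\partial D$ we have $\phi_t(x,r)=r$ in the Dirichlet case. In the Neumann case the normal derivative of $\phi_t(\cdot,r)$ vanishes there, since it solves a homogeneous linear equation with initial value zero.

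Set $\Phi_t\psi=\phi_t(\cdot,\psi(\cdot))$. For each constant $c$, the maps $\Phi_t^{\pm1}$ preserve order and send bounded subsets of $X+c$ to bounded subsets of $X+c$, uniformly in $t$. Evaluating $F$ pointwise, we have
$$\hat F(t,\psi):=F(t,\Phi_t\psi)=\phi_t'(x,\psi)\,\Delta\psi+N(t,x,\psi,\nabla\psi) \tag{3.1}$$
with a random continuous function $N$. Hence
$$(t,c)\mapsto\hat F(t,\psi+c)\in L^\infty\ \text{ is continuous, uniformly for $\psi$ in bounded subsets of }X. \tag{3.2}$$

### 3.3 An obstacle functional

Let $c\ge0$ and $v\in V-c$. Let $w=w(v)$ minimize $\|w\|_V$ over $\{w\in V:w\ge v\}$, and put
$$J(v)=\tfrac12\|w\|_V^2 .$$
Since $w^+$ is also a competitor, $w\ge v^+$. Thus $J(v)=0$ if and only if $v\le0$. The map $v\mapsto w$ is $1$-Lipschitz, because $v+c-w$ is the projection of $v+c$ onto the convex set $\{\zeta\in V:\zeta\le c\}$.

Suppose now that $v\in V_2-c$. Then $w\in V_2$, the function $\mu=(1-\Delta)w$ is nonnegative, and
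$$w=v\quad\text{and}\quad\mu=(1-\Delta)v\qquad\text{a.e. on }\{\mu>0\}.$$
This is the classical regularity of the obstacle problem [BS]. For either boundary condition, test the penalized equation $(1-\Delta)w_\eta=\eta^{-1}(v-w_\eta)^+$ with $(v-w_\eta)^+$ to get $\|(1-\Delta)w_\eta\|_2\le\|(1-\Delta)v\|_2$. Then let $\eta\to0$ and use that $\Delta w=\Delta v$ a.e. on $\{w=v\}$.

Using $w+\zeta$ as a competitor gives
$$J(v+\zeta)\le J(v)+\langle\mu,\zeta\rangle+\tfrac12\|\zeta\|_V^2\qquad(\zeta\in V). \tag{3.3}$$

Finally, let $u\in V_2$, $\chi\in X+c$ and $v=u-\chi$. We have $-\Delta v=F(t,\chi)-F(t,u)-(W'(u)-W'(\chi))$, and $v\ge0$ on $\{\mu>0\}$. Therefore
$$F(t,\chi)\le1-\kappa\quad\Longrightarrow\quad F(t,u)+\mu\le1-\kappa+L_1v\quad\text{a.e. on }\{\mu>0\}. \tag{3.4}$$

### 3.4 Riemann sums

We use grids $t_i=\xi+i2^{-n}$. A subscript $i$ means evaluation at $t_i$, and $\delta$ denotes the increment over $(t_i,t_{i+1}]$. Put $|\delta B|=\sum_ka_k|\delta B^k|$. Almost surely $\max_i|\delta B|\to0$.

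We use two standard facts about Hilbert-valued stochastic integrals $Z=\sum_k\int\Gamma_k\,dB^k$ with $(\Gamma_k)$ adapted and càdlàg in the Hilbert–Schmidt norm; see [Me].

- We have $\delta Z=\sum_k\Gamma_k(t_i)\,\delta B^k+r_i$, where $\sum_i\|r_i\|^2\to0$ in probability.
- Left-point sums of adapted càdlàg integrands against $\delta Z$ converge to the Itô integral. Left-point sums against products of two such increments converge to the integral against the bracket. Both convergences hold in probability, locally uniformly in time.

The maps $G_k:V\to V$ are continuous, with $\|G_k(u)\|_V\le Ca_k(1+\|u\|_V)$. On bounded subsets of $X$ we have $\|G_k(u)\|_X\le Ca_k$.

## 4. The viscous problem

Let $m(x,\cdot)=(\operatorname{Sign}+\nu(x,\cdot))^{-1}$. This function is nondecreasing and $1/\varepsilon_*$-Lipschitz, and
$$(|r|-1)^+/\varepsilon\le|m(x,r)|\le(|r|-1)^+/\varepsilon_* .$$
The viscous problem reads $du=m(x,F(t,u))\,dt+\sum_kG_k(u)\,dB^k$, so $\dot z=m(x,F)$.

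**Proposition 4.1.** The viscous problem has a unique adapted solution with paths in $C([0,T];V)\cap L^2(0,T;V_2)$. It is a measurable function of $B$. Moreover $\mathcal D$ is absolutely continuous and
$$\dot{\mathcal D}=\langle F,\dot z\rangle\ge\|\dot z\|_1+e^2/\varepsilon,\qquad\text{with }\ \dot{\mathcal D}=\|\dot z\|_1+e\|\dot z\|_2\ \text{ for the linear law}. \tag{4.1}$$
Uniformly in the law, and for $f$ bounded in $C^1$,
$$\mathbb E\int_0^Te(t,u)^2\,dt\le C\varepsilon,\qquad\mathbb P\Big(\sup_t\|u\|_V^2\ge R\Big)\le C/R. \tag{4.2}$$

*Proof.* We use the existence and uniqueness theorem for hemicontinuous, locally monotone, coercive equations of linear growth [LR, Theorem 5.1.3, with $\alpha=2$, $\beta=0$]. The Gelfand triple is $V_2\subset V\subset L^2$, with pairing $\langle\cdot,(1-\Delta)\,\cdot\rangle$.

First replace $W'(u)$ by $W'(\pi_Ru)$, where $\pi_R$ is the projection onto $\{\|u\|_V^2\le R\}$. This map is bounded and Lipschitz from $V$ to $L^2$. The drift is then Lipschitz from $V_2$ to $L^2$, with norm at most $C(1+\|u\|_{V_2}+\|\ell\|_2)$.

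Let $v=u_1-u_2$ and $m_j=m(x,F(t,u_j))$. Since $(m_1-m_2)(F_1-F_2)\ge\varepsilon_*(m_1-m_2)^2$,
$$\langle m_1-m_2,(1-\Delta)v\rangle\le-\varepsilon_*\|m_1-m_2\|_2^2+C\|m_1-m_2\|_2\|v\|_V\le C\|v\|_V^2 .$$
Since $\|v\nabla u_2\|_2\le\|v\|_4\|\nabla u_2\|_4$,
$$\sum_k\|G_k(u_1)-G_k(u_2)\|_V^2\le C(1+\|u_2\|_{V_2}^2)\|v\|_V^2 .$$
These two bounds give local monotonicity. The inequality $r\,m(x,r)\ge(r^2/2-1)/\varepsilon$ gives coercivity:
$$\langle m(x,F),(1-\Delta)u\rangle\le-c\|u\|_{V_2}^2+C(1+\|u\|_V^2+\|\ell\|_2^2).$$
Here the constants may depend on $R$ and on the law. The truncated problems are therefore uniquely solvable, in particular in the Brownian filtration. By local monotonicity their solutions agree up to the exit times from the balls.

Up to these times, apply Itô's formula for $\|u\|_V^2$ [LR, Theorem 4.2.5]. Treat the other terms of $E$ by the scalar Itô formula, integrated in $x$. This gives $dE=-\langle F,\dot z\rangle\,dt+d\mathcal I$. Since $r\,m=|m|+(|r|-1)^+|m|$, we obtain (4.1).

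From now on the constants are independent of $R$ and of the law. For large $C$,
$$\hat E:=E+C(1+\|\ell\|_2^2)\ge c\,(1+\|u\|_V^2+\|\ell\|_2^2).$$
The drifts of $\mathcal I$ and $\|\ell\|_2^2$ are bounded by a multiple of $\hat E$. So, for large $K$,
$$\exp(-Kt)\hat E+\int_0^t\exp(-Ks)\,d\mathcal D(s)$$
is a nonnegative local supermartingale. This excludes explosion and gives (4.2). ∎

## 5. Jumps

In this section the time $t$ is fixed and omitted from the notation.

**Lemma 5.1 (chain rule).** Let $\theta$ be a transition and $q\ge1$. Let $\mathcal G:V\to\mathbb R$ be such that $\mathcal G\circ\theta$ is lower semicontinuous. Suppose that
$$\mathcal G(u)-\mathcal G(u+\zeta)\le\|\zeta\|_1+q\,e(u)\|\zeta\|_2+C\|\zeta\|_1^2 \tag{5.1}$$
whenever $u$ and $u+\zeta$ lie on the curve and $e(u)<\infty$. Then $\mathcal G\circ\theta$ is $q$-Lipschitz.

*Proof.* Write $\gamma=\mathcal G\circ\theta$. Restrictions and reversals of transitions are transitions. So it suffices to prove $\gamma(0)-\gamma(S)\le qS+CS^2$ and then subdivide.

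Fix $p>1$. For $k\in\mathbb Z$ let
$$s_k=\min\big(\{s:e(\theta(s))\le p^k\}\cup\{S\}\big).$$
The minimum exists by Lemma 3.1, and $s_k$ is nonincreasing in $k$. If $s_{k+1}<s_k$, then $e(\theta(s_{k+1}))\le p^{k+1}$, while $e\circ\theta>p^k$ on $[s_{k+1},s_k)$. By (2.1) and (5.1),
$$\gamma(s_{k+1})-\gamma(s_k)\le(pq+CS)(s_k-s_{k+1}).$$
Also, for every $k$,
$$\gamma(s_k)-\gamma(S)\le(1+CS)(S-s_k)+2qp^k\sup\|\theta\|_2 .$$
Summing, and sending the lower index to $-\infty$, gives $\gamma(s_k)-\gamma(S)\le(pq+CS)S$ for all $k$.

Let $s_\infty=\lim_{k\to\infty}s_k$. On $[0,s_\infty)$ the excess is infinite, so (2.1) gives $\theta(s_\infty)=\theta(0)$. Hence $\gamma(0)\le\liminf_{k\to\infty}\gamma(s_k)$. Let $p\downarrow1$. ∎

For $u\in V_2$ and $\zeta\in V$, the bound $W''\ge-L$ and Ehrling's inequality give
$$E(u)-E(u+\zeta)\le\langle F(u),\zeta\rangle-\tfrac14\|\zeta\|_V^2+C\|\zeta\|_1^2. \tag{5.2}$$
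For every $\varphi\in L^2$,
$$\langle\varphi,\zeta\rangle\le\|\zeta\|_1+\|(|\varphi|-1)^+\|_2\,\|\zeta\|_2. \tag{5.3}$$
Transitions are weakly continuous in $V$, and the lower-order terms of $E$ are sequentially weakly continuous. Thus Lemma 5.1 applies to $E$, which is therefore $1$-Lipschitz along every transition. Consequently transitions are strongly continuous in $V$, and
$$E(u)-E(\tilde u)\le\operatorname{cost}(u,\tilde u). \tag{5.4}$$

**Lemma 5.2 (jumps respect barriers).** For $\kappa,R>0$ there are $\eta_0,C_0>0$ with the following property. Let $\chi\in X+[0,\infty)$ satisfy $F(\chi)\le1-\kappa$ and $\|\chi\|_{H^2}+\|\ell\|_\infty\le R$. Suppose that
$$E(u_1)-E(u_2)=\operatorname{cost}(u_1,u_2)=:S_0,\qquad J(u_1-\chi)\exp(C_0S_0)<\eta_0 .$$
Then $J(u_2-\chi)\le J(u_1-\chi)\exp(C_0S_0)$.

*Proof.* Let $u\in V_2$ and $v=u-\chi$, with $\mu$ as in §3.3. By (3.4) and $\mu\ge0$,
$$(|F(u)+\mu/2|-1)^+\le(|F(u)|-1)^++(L_1v-\kappa)^+ .$$
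If $e(u)\le1$, then $v$ is bounded in $H^2$, hence in a Hölder space. Since $\|v^+\|_2^2\le2J(v)$, we can choose $\eta_0$ so that the last term vanishes whenever $e(u)\le1$ and $J(v)\le\eta_0$. If $e(u)>1$, we use instead
$$\|(L_1v-\kappa)^+\|_2\le\frac{L_1^2}{4\kappa}\|v^+\|_4^2\le C_1J(v)\le C_1J(v)\,e(u).$$
In both cases, $J(v)\le\eta_0$ implies
$$\|(|F(u)+\mu/2|-1)^+\|_2\le(1+C_1J(v))\,e(u).$$
Together with (3.3), (5.2) and (5.3), this shows that
$$\mathcal G=E-\tfrac12J(\cdot-\chi)$$
satisfies (5.1) at such $u$, with $q=1+C_1J(v)$.

Take a transition $\theta$ from $u_1$ to $u_2$ of length $S\le S_0+\eta$. The function $j(s)=J(\theta(s)-\chi)$ is continuous. As long as $j\le\eta_0$, Lemma 5.1 applied on short subintervals gives
$$\mathcal G(u_1)-\mathcal G(\theta(s))\le s+C_1\int_0^sj .$$
Since $E\circ\theta$ is $1$-Lipschitz, we also have $E(u_1)-E(\theta(s))\ge S_0-(S-s)\ge s-\eta$. Subtracting,
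$$j(s)\le j(0)+2\eta+2C_1\int_0^sj .$$
Put $C_0=2C_1$. For small $\eta$, Gronwall's lemma shows that $j$ never reaches $\eta_0$ and that $j(S)\le(j(0)+2\eta)\exp(C_0S)$. Let $\eta\to0$. ∎

## 6. The energy balance and the flow rule

Condition (E) implies the two inequalities
$$\mathcal D(t)-\mathcal D(s)\ge\|z(t)-z(s)\|_1\quad(s<t),\qquad\mathcal D(t)-\mathcal D(t-)\ge\operatorname{cost}_t(u(t-),u(t)). \tag{6.1}$$
Call a grid interval *$\eta$-small* if it contains no time $s$ with $\|u(s)-u(s-)\|_\infty>\eta$. Write $\sum^\eta$ for the sum over the $\eta$-small intervals in $[0,t]$.

**Proposition 6.1.** Let $u$ be adapted and càdlàg in $V$, with $u(0)=u_0$, and suppose that (S) and (6.1) hold. Then $u$ is a BV solution. Moreover, along a deterministic subsequence of the dyadic grids, almost surely and for every dyadic $t<T$,
$$\lim_{\eta\to0}\limsup_{n\to\infty}\sum\nolimits^\eta\big(\|\delta z\|_1-\langle F_{i+1},\delta z\rangle\big)=0. \tag{6.2}$$

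The summands in (6.2) are nonnegative. This formula expresses $F\in\operatorname{Sign}(\partial_tz)$ away from jumps.

*Proof.* By (6.1), $\sum\|\delta z\|_1\le\mathcal D(t)$. From $\|\delta u\|_V^2=\langle(1-\Delta)\delta u,\delta z\rangle+(\delta u,\delta M)_V$ we get
$$\|\delta u\|_V^2\le2\|\delta u\|_X\|\delta z\|_1+\|\delta M\|_V^2 .$$
Pass to a subsequence along which the convergences of §3.4 used here hold almost surely. Then $\sum\|\delta u\|_V^2$ and $\sum\|\delta z\|_V^2$ stay bounded.

Let $\bar F=(F_i+F_{i+1})/2$ and $\bar u=(u_i+u_{i+1})/2$. Then
$$\langle\bar F,\delta z\rangle-\varrho_i=-\delta E-\langle\bar F,\delta M\rangle-\langle\delta\ell,\bar u\rangle, \tag{6.3}$$
where
$$\varrho_i=\int_D W(u_{i+1})-W(u_i)-\tfrac12\big(W'(u_i)+W'(u_{i+1})\big)\delta u .$$
Put $q_i=\int_0^1W''(u_i+s\,\delta u)\,ds$ and $A_i(\varphi,\zeta)=\int\nabla\varphi\cdot\nabla\zeta+q_i\varphi\zeta$. The last two terms of (6.3) equal
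$$-\langle F_i,\delta M\rangle-\langle\delta\ell,u_i\rangle+\tfrac12A_i(\delta M,\delta M)-\langle\delta\ell,\delta M\rangle+\tfrac12\big[A_i(\delta z,\delta M)-\langle\delta\ell,\delta z\rangle\big].$$

The sum over $i$ of the first four terms tends to $\mathcal I(t)$. Here $q_i$ may be replaced by $W''(u_i)$. Indeed, for large $n$ we have $\|\delta u\|_\infty\le2\eta$ on the $\eta$-small intervals, the number of other intervals stays bounded, and $\max_i\|\delta M\|_V\to0$.

The sum of the brackets tends to zero. To see this, write $\delta M=\sum_kG_k(u_i)\delta B^k+r_i$. The first term has $X$-norm at most $C|\delta B|$. Integrating by parts, we bound the bracket by
$$C\|\delta z\|_1\big(|\delta B|+\|\delta\ell\|_\infty\big)+C\|\delta z\|_V\|r_i\|_V ,$$
and the sum of these bounds tends to zero. We conclude that
$$\sum\big(\langle\bar F,\delta z\rangle-\varrho_i\big)\to\mathcal D(t).$$

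On each of the finitely many intervals that are not $\eta$-small, (6.3) equals $\delta\mathcal D+o(1)$. On the others, $|\varrho_i|\le\omega(2\eta)\|\delta u\|_2^2$, where $\omega$ is a local modulus of continuity of $W''$. Therefore
$$\lim_{\eta\to0}\limsup_n\sum\nolimits^\eta\big(\delta\mathcal D-\langle\bar F,\delta z\rangle\big)=0 .$$
Each summand is the sum of the three nonnegative quantities
$$\delta\mathcal D-\|\delta z\|_1,\qquad\tfrac12\big(\|\delta z\|_1-\langle F_i,\delta z\rangle\big),\qquad\tfrac12\big(\|\delta z\|_1-\langle F_{i+1},\delta z\rangle\big).$$
The third gives (6.2). The first shows that the nondecreasing function $\mathcal D-\operatorname{Var}_{L^1}(z;[0,\cdot])$ is the sum of its jumps. Finally, by (5.4) and (6.1),
$$\mathcal D(s)-\mathcal D(s-)=E(s,u(s-))-E(s,u(s))=\operatorname{cost}_s(u(s-),u(s)). \tag{6.4}$$
This proves (E). ∎

## 7. Solutions do not cross barriers

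Call $\psi\in X+[0,\infty)$ an *upper barrier on $[s,t]$* if there is $\kappa>0$ with $\hat F(\sigma,\psi)\le1-\kappa$ for all $\sigma\in[s,t]$. A *lower barrier* is a function $\psi\in X-[0,\infty)$ with $\hat F(\sigma,\psi)\ge-1+\kappa$ on $[s,t]$.

**Proposition 7.1.** Let $u$ be a viscous solution or a BV solution, and put $y(t)=\Phi_t^{-1}u(t)$. Almost surely, for all $0\le s<t<T$ and all upper barriers $\psi$ on $[s,t]$,
$$y(s)\le\psi\quad\Longrightarrow\quad y(t)\le\psi .$$
The same holds for lower barriers, with the inequalities reversed.

The null set does not depend on $\psi$, so barriers may depend on the future.

*Proof.* By symmetry we consider only upper barriers.

**Step 1: reduction to one deterministic $\psi$.** By (3.1), $\psi=\psi^0+c$ with $\psi^0\in X$ is an upper barrier on $[s,t]$ exactly when $\operatorname{ess\,sup}(\Delta\psi-K_\psi)<0$, where
$$K_\psi(x)=\min_{\sigma\in[s,t]}\frac{1-N(\sigma,x,\psi,\nabla\psi)}{\phi_\sigma'(x,\psi)} .$$
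The map $\psi\mapsto K_\psi$ is continuous from $C^1(\bar D)$ to $C(\bar D)$.

Given such a barrier, choose polynomials $p_j$ with rational coefficients such that $p_j\to(\Delta-1)\psi^0$ in $L^4$ and $p_j\le K_\psi-\psi^0-\kappa$ for a fixed $\kappa>0$. They are obtained by approximating with continuous functions, truncating from above, and applying Weierstrass' theorem. Then $(\Delta-1)^{-1}p_j\to\psi^0$ in $C^1(\bar D)$.

For suitable nonnegative rationals $c_j\to c$, the functions $\psi_j=(\Delta-1)^{-1}p_j+c_j$ lie above $\psi$ and converge to it. They are upper barriers for large $j$, and they belong to a fixed countable family. It therefore suffices to treat one deterministic $\psi\in X+[0,\infty)$, simultaneously for all $s,t$.

**Step 2: a discrete inequality.** Put $\chi(t)=\Phi_t\psi$ and $v=u-\chi$. Let $w(t)$, $\mu(t)$, $J(t)$ be associated with $v(t)$ as in §3.3. Since $d\chi=\sum_kG_k(\chi)\,dB^k$,
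$$v_{i+1}=v_i+\sum_k\big(G_k(u_i)-G_k(\chi_i)\big)\delta B^k+r_i+\delta z,$$
with remainders $r_i\in V$ as in §3.4. Set $H_k=G_k(\chi+w)-G_k(\chi)\in V$. Differentiating in $x$ gives
$$\|H_k\|_V\le Ca_k(1+\|\nabla\chi\|_\infty)\|w\|_V. \tag{7.1}$$

For large $n$ we have $|\delta B|\le1$, so $r\mapsto r+\sum_kg_k(x,r)\delta B^k$ is nondecreasing. Since $u_i\le\chi_i+w_i$,
$$v_{i+1}\le\hat w_i+\delta z,\qquad\hat w_i:=w_i+\sum_kH_k(t_i)\delta B^k+r_i .$$
If $u_{i+1}\in V_2$, multiply by $\mu_{i+1}\ge0$ and integrate:
$$\|w_{i+1}\|_V^2=\langle\mu_{i+1},v_{i+1}\rangle\le(w_{i+1},\hat w_i)_V+\langle\mu_{i+1},\delta z\rangle .$$
Thus $J_{i+1}\le\frac12\|\hat w_i\|_V^2+\langle\mu_{i+1},\delta z\rangle$. For $\alpha\in\{1,\frac12,\frac13,\dots\}$, concavity of the logarithm gives
$$\log\frac{J_{i+1}+\alpha}{J_i+\alpha}\le\frac{\|\hat w_i\|_V^2-\|w_i\|_V^2}{2(J_i+\alpha)}+\frac{\langle\mu_{i+1},\delta z\rangle}{J_i+\alpha}. \tag{7.2}$$

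By §3.4, the partial sums of the first term on the right converge to the continuous process
$$Y^\alpha=\sum_k\int\frac{(w,H_k)_V}{J+\alpha}\,dB^k+\frac12\sum_k\int\frac{\|H_k\|_V^2}{J+\alpha}\,dt .$$
After passing to a further subsequence of the grids chosen below, the convergence is almost sure and locally uniform, for every $\alpha$.

By (7.1), the integrands are bounded independently of $\alpha$. So the variables $\sup_t|Y^\alpha|$ are bounded in probability, and Fatou's lemma gives
$$\liminf_{\alpha\to0}\ \sup_t|Y^\alpha|<\infty\quad\text{a.s.}$$
Consequently, to prove that $J(\sigma)=0$ it suffices to show
$$\log\frac{J(\sigma)+\alpha}{\alpha}\le2\sup|Y^\alpha|+C(\omega)\quad\text{for all }\alpha. \tag{7.3}$$

**Step 3: viscous solutions.** Here $\mu\in L^2(0,T;L^2)$ almost surely; extend it by zero. Let $\mu^n$ be its right-endpoint step approximation on the grid with shift $\xi$. Then
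$$\int_0^1\|\mu^n-\mu\|_{L^2L^2}^2\,d\xi=2^n\int_0^{2^{-n}}\|\mu(\cdot+\sigma)-\mu\|_{L^2L^2}^2\,d\sigma\to0 .$$
By Fubini's theorem we can fix $\xi$ and a subsequence such that, almost surely, all $u_i$ lie in $V_2$ and $\mu^n\to\mu$.

Let $\psi$ be an upper barrier on $[s,t]$ and suppose $J(s)=0$. Summing (7.2) and passing to the limit gives
$$\log\frac{J(t)+\alpha}\alpha\le2\sup|Y^\alpha|+\int_s^t\frac{\langle\mu,\dot z\rangle}{J+\alpha}\,d\sigma .$$
Where $\mu\dot z>0$ we have $\mu>0$ and $F>1$. There (3.4) gives $\mu\le L_1w$ and $F-1\le L_1w$. Hence $\langle\mu,\dot z\rangle\le2L_1^2J/\varepsilon_*$. This yields (7.3), so $J(t)=0$.

**Step 4: BV solutions.** Use the grids of Proposition 6.1. Let $\psi$ be an upper barrier on $[s,t]$ with constant $\kappa$, and suppose $J(s)=0$. By (6.4), Lemma 5.2 applies at every jump time in $(s,t]$, with the same constants $\eta_0,C_0$.

Let $\tau$ be the supremum of those $\sigma\in[s,t]$ for which $J=0$ on $[s,\sigma]$. If $\tau>s$, then $J(\tau-)=0$, and Lemma 5.2 gives $J(\tau)=0$. So $J(\tau)=0$ in every case.

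Suppose $\tau<t$. By right-continuity there is $\tau_1\in(\tau,t)$ such that on $[\tau,\tau_1]$
$$L_1v\le\kappa,\qquad J\exp(C_0\mathcal D(t))\le\eta_0/2 .$$
On this interval, (S) and (3.4) give $|F+\mu|\le1$. Therefore
$$\langle\mu_{i+1},\delta z\rangle\le\|\delta z\|_1-\langle F_{i+1},\delta z\rangle. \tag{7.4}$$

Fix $\sigma\in(\tau,\tau_1)$. Sum the left side of (7.2) from the first grid point after $\tau$ to the first grid point after $\sigma$. On the $\eta$-small intervals use (7.2) and (7.4). Each of the finitely many other intervals shrinks to a jump time $\rho\in(\tau,\sigma]$. By Lemma 5.2, its contribution tends to
$$\log\frac{J(\rho)+\alpha}{J(\rho-)+\alpha}\le C_0\big(\mathcal D(\rho)-\mathcal D(\rho-)\big).$$
Omitting these intervals does not change the limit $Y^\alpha$, since that process is continuous.

Now let $n\to\infty$ and then $\eta\to0$, with $\alpha$ fixed. By (6.2) we obtain (7.3) with $C(\omega)=C_0\mathcal D(t)$. Hence $J=0$ on $(\tau,\tau_1)$, which contradicts the definition of $\tau$. So $\tau=t$ and $J(t)=0$. ∎

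By (H3) and (3.2), $u_0$ is both an upper and a lower barrier on a short random interval $[0,t_0]$. This persists under small uniform changes of the load. So if $u_n$ are viscous or BV solutions for loads $f_n\to f$ uniformly, then almost surely
$$u_n(t)=\Phi_tu_0\qquad\text{for }t\le t_0\text{ and all large }n. \tag{7.5}$$

## 8. The comparison principle

An *approximating sequence for the load $f$* is one of the following:

- a sequence of viscous solutions for $f$, whose laws have summable sizes;
- a sequence of BV solutions for loads $f_n\to f$ uniformly. Constant sequences are allowed.

In both cases $e(t,u_n(t))\to0$ for a.e. $(\omega,t)$; in the first case this follows from (4.2). At such a point, Lemma 3.1 shows that a tail of $(u_n(t))$ is relatively compact in $V\cap C(\bar D)$ and that all its cluster points are stable.

**Proposition 8.1.** Let $f<\tilde f$ on $(0,T]\times\bar D$, and let $(u_n)$ and $(\tilde u_n)$ be approximating sequences for these loads. Then
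$$\limsup_nu_n\le\liminf_n\tilde u_n\qquad\text{a.e. in }\Omega\times(0,T)\times D .$$

*Proof.* Fix $\omega$ outside a null set. Let $Q\subset(0,T)$ be the set of full measure on which both excess forces tend to zero. Put $y_n=\Phi^{-1}u_n$ and $\tilde y_n=\Phi^{-1}\tilde u_n$. For $t\in Q$, all uniform cluster points of $y_n(t)$ and $\tilde y_n(t)$ lie in a bounded set $\mathcal K\subset X$ that does not depend on $t$.

Call $t\in Q$ *ordered* if every cluster point of $y_n(t)$ lies below every cluster point of $\tilde y_n(t)$. It suffices to show that every $t\in Q$ is ordered. By (7.5), this holds for $t\le t_0$, with some $t_0>0$.

Let $\hat F_1,\hat F_2$ be the maps (3.1) for $f,\tilde f$. For some $\kappa>0$ we have $\hat F_2-\hat F_1\ge2\kappa$ at all times in $[t_0/2,T]$. By (3.2) there is $\beta>0$ such that, for $\psi\in\mathcal K$, both $\hat F_j(\cdot,\psi)$ oscillate by at most $\kappa$ in $L^\infty$ on time intervals of length $\beta$.

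Let $s\ge t_0/2$ be ordered and let $t\in Q\cap(s,s+\beta]$. Take any cluster points $y(t)$ and $\tilde y(t)$. Passing to subsequences, we may assume that both sequences converge uniformly at the times $s$ and $t$. Their limits at time $s$ satisfy $y(s)\le\tilde y(s)$.

*First use the upper solution as a barrier.* By stability, $\hat F_2(s,\tilde y(s))\le1$. Hence
$$\hat F_1(\sigma,\tilde y(s))\le1-\kappa\qquad\text{for }\sigma\in[s,t].$$
For small $c>0$ and large $n$, the function $\tilde y(s)+c$ is thus an upper barrier for $u_n$, and it lies above $y_n(s)$. Apply Proposition 7.1, and let $n\to\infty$ and $c\to0$. We get
$$y(t)\le\tilde y(s).$$

*Then use the lower solution, at the later time, as a barrier.* By stability, $\hat F_1(t,y(t))\ge-1$. Hence
$$\hat F_2(\sigma,y(t))\ge-1+\kappa\qquad\text{for }\sigma\in[s,t].$$
For small $c>0$ and large $n$, the function $y(t)-c$ is a lower barrier for $\tilde u_n$. By the previous paragraph it lies below $\tilde y_n(s)$. Proposition 7.1 now gives $y(t)\le\tilde y(t)$.

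So $t$ is ordered. Finitely many such steps reach any time in $Q$. ∎

## 9. Limits of viscous solutions

**Proposition 9.1.** Let $u_n$ be viscous solutions with linear laws, for loads $f_n\to f$ in $C^1([0,T];C(\bar D))$. Suppose that for a.e. $(\omega,t)$ they converge in $V$ to a state $U(t)$ that is stable for $f$. Then $U$ agrees a.e. with a BV solution adapted to the augmented filtration of $B$.

*Proof.* The integrands defining $M$ and $\mathcal I$ are continuous functions of $(u,\ell,\dot f)$ and are bounded on bounded sets. By (4.2), they converge in $L^2(0,T)$ in probability. Along a subsequence, therefore, $M_n\to M$ in $V$ and $\mathcal I_n\to\mathcal I$, uniformly in time and almost surely. Here $M$ and $\mathcal I$ are computed from $U$.

Fix such an $\omega$. The identity $E_n(t,u_n)+\mathcal D_n=E_n(0,u_0)+\mathcal I_n$ bounds both $\sup_t\|u_n\|_V$ and $\mathcal D_n(T)$. Let $Q$ be the set of full measure on which $u_n(t)\to U(t)$ and $U(t)$ is stable. By (4.1), the first inequality in (6.1) holds for $U$ and $s,t\in Q$.

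So $U-M$ has bounded $L^1$-variation on $Q$. It follows that $U$ has one-sided limits along $Q$ in $L^1$, and by Lemma 3.1 also in $V$. Let $u(t)$ be the right limit. Then $u$ is càdlàg and stable, equals $U$ a.e., and satisfies the first inequality in (6.1). It is adapted because $u(t)=\lim_{\eta\downarrow0}\eta^{-1}\int_t^{t+\eta}U$. By (7.5), $u(0)=u_0$.

By Proposition 6.1, only the jump inequality remains. Fix $t>0$ and put $S=\mathcal D(t)-\mathcal D(t-)$. Choose $t_n^-<t<t_n^+$ in $Q$, tending to $t$ so slowly that $u_n(t_n^-)\to u(t-)$ and $u_n(t_n^+)\to u(t)$ in $V$. Let $\tau_n:[0,S_n]\to[t_n^-,t_n^+]$ be the inverse of
$$\sigma\mapsto\sigma-t_n^-+\mathcal D_n(\sigma)-\mathcal D_n(t_n^-).$$
Then $S_n\to S$. Extend $\tau_n$ constantly beyond $S_n$ and set $\theta_n=u_n\circ\tau_n$.

The oscillation of $M_n$ on $[t_n^-,t_n^+]$ tends to zero. So (4.1) gives
$$\|\theta_n(s_2)-\theta_n(s_1)\|_1+c\|\theta_n(s_2)-\theta_n(s_1)\|_2\le s_2-s_1+(1+c)\,o(1) \tag{9.1}$$
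whenever $c\ge0$ is a lower bound for the excess force of $u_n$ on $\tau_n([s_1,s_2])$. The error $o(1)$ is uniform in $s_1,s_2$.

The case $c=0$, the bound in $V$, and the Arzelà–Ascoli argument give a subsequence converging uniformly in $L^2$. Its limit is a bounded curve $\theta:[0,S]\to V$ from $u(t-)$ to $u(t)$.

Let $0<c<\min_{[s_1,s_2]}e(t,\theta)$. By joint lower semicontinuity and compactness of $[s_1,s_2]$, this $c$ is admissible in (9.1) for large $n$. So (2.1) holds for such $c$, and for $c=0$. The general case follows by slightly decreasing $c$ and shrinking the interval. Thus $\theta$ is a transition, and $\operatorname{cost}_t(u(t-),u(t))\le S$. ∎

## 10. Proofs of the main results

Fix $h$ as in Theorem 2. The set $\Lambda$ of those $\lambda$ for which $f+\lambda h$ is a load is an open interval containing $0$. Let $u_n^\lambda$ be the viscous solution for this load and the linear law of size $2^{-n}$. Define
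$$U^\lambda=\limsup_nu_n^\lambda,\qquad\Gamma(\lambda)=\mathbb E\int_0^T\!\!\int_D\arctan U^\lambda\,dx\,dt .$$
The function $\Gamma$ does not depend on the stochastic basis, because the $u_n^\lambda$ are fixed measurable functions of $B$.

By Proposition 8.1, $U^\lambda$ is nondecreasing in $\lambda$ up to null sets. Let $U^{\lambda-}$ and $U^{\lambda+}$ be its one-sided limits, taken along sequences. The same proposition shows that every approximating sequence for $f+\lambda h$ satisfies
$$U^{\lambda-}\le\liminf_nu_n\le\limsup_nu_n\le U^{\lambda+}\quad\text{a.e.} \tag{10.1}$$

Since $\arctan$ is bounded and strictly increasing, $U^{\lambda-}=U^{\lambda+}$ a.e. exactly when $\Gamma$ is continuous at $\lambda$. In that case (10.1) and compactness give:

$(\ast)$ Every approximating sequence for $f+\lambda h$ converges to $U^\lambda$ in $V$ for a.e. $(\omega,t)$, and the limit is stable.

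The function $\Gamma$ is monotone, so it has at most countably many discontinuities.

**Proof of Theorem 1.** Fix $\lambda\in\Lambda$ and choose continuity points $\lambda_j\downarrow\lambda$ of $\Gamma$. By $(\ast)$ and Lemma 3.1, for a.e. $(\omega,t)$ the states $U^{\lambda_j}$ converge in $V$ to $U^{\lambda+}$, which is stable for $f+\lambda h$. Choose $n_j\ge j$ with
$$\mathbb E\int_0^T1\wedge\|u_{n_j}^{\lambda_j}-U^{\lambda_j}\|_V\,dt\le2^{-j}.$$
Then $u_{n_j}^{\lambda_j}\to U^{\lambda+}$ in $V$ for a.e. $(\omega,t)$. By Proposition 9.1, $U^{\lambda+}$ has a version $u^+$ that is a BV solution adapted to the Brownian filtration. In the same way, $U^{\lambda-}$ has such a version $u^-$.

Apply (10.1) to a constant sequence. Every BV solution lies between $u^-$ and $u^+$ a.e., and hence at all times by right-continuity. Taking $\lambda=0$ proves the first assertion. The second is Proposition 8.1 for constant sequences. ∎

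This proof also shows that *$f+\lambda h$ is well posed if and only if $\Gamma$ is continuous at $\lambda$.*

**Proof of Theorem 2.** Part (a) follows from this criterion.

For (b), every subsequence of the given laws has a further subsequence with summable sizes, and $(\ast)$ applies to it. So the viscous solutions converge to $u$ in $V$, in measure on $\Omega\times(0,T)$. With (4.2), this gives convergence in probability in $L^p(0,T;V)$. For BV solutions with loads $f_n\to f$, use $(\ast)$ and the pathwise bound of Lemma 3.1. ∎

**Proof of Theorem 3.** Take $h=t\,b_1$, so that $\Lambda=\mathbb R$. Since $g_1=0$, replacing $f$ by $f+\lambda h$ has the same effect on the viscous equation as replacing $B_t^1$ by $B_t^1+\lambda t$. By pathwise uniqueness for that equation, $u_n^\lambda$ is the functional $u_n^0$ evaluated at the shifted noise. The same then holds for $U^\lambda$. The Cameron–Martin formula gives
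$$\Gamma(\lambda)=\mathbb E\Big[Z_\lambda\int_0^T\!\!\int_D\arctan U^0\Big],\qquad Z_\lambda=\exp\big(\lambda B_T^1-\lambda^2T/2\big).$$
This is continuous in $\lambda$. So every $f+\lambda h$, and in particular $f$, is well posed.

If $|f-\tilde f|\le\lambda h$, then Theorem 1 places both $u$ and $\tilde u$ between $U^{-2\lambda}$ and $U^{2\lambda}$. Hence, for a.e. $t$,
$$\mathbb E\|u(t)-\tilde u(t)\|_1\le\mathbb E\Big[(Z_{2\lambda}-Z_{-2\lambda})\int_Du(t)\Big]\le2\sqrt{\sinh(4\lambda^2T)}\,\big(\mathbb E\|u(t)\|_1^2\big)^{1/2}.$$
The last factor is bounded uniformly in $t$ by Lemma 3.1. Right-continuity and Fatou's lemma extend the resulting bound to all $t<T$. ∎

**Proof of Corollary 4.** Let $u$ be a Balanced Viscosity solution in the sense of [MRS]. It is stable outside its countable jump set. Its energy balance charges $\operatorname{cost}_t(u(t-),u(t))+\operatorname{cost}_t(u(t),u(t+))$ at a jump, with the convention $u(0-)=u_0$.

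At $t=0$, Lemma 5.2 with $\chi=u_0$, together with its mirror image, gives $u(0+)=u_0$. The function $t\mapsto u(t+)$ satisfies (S) by Lemma 3.1. It satisfies (6.1) because transitions can be concatenated. By Proposition 6.1, it is a BV solution in our sense. Now apply Theorem 2 with all $g_k$ and $b_k$ equal to zero. ∎

## 11. Exceptional loads exist

Take Neumann conditions and $W(r)=(r^2-1)^2/4$, and put $a=1/\sqrt3$. The solutions below are constant in space.

**Without noise.** Let $u_0=-1$, $f(t)=(1+2a^3)\sin t$ and $T=2$. The state rests until $f=1$. It then follows the left branch of $r^3-r=f(t)-1$ and reaches $-a$ at $t=\pi/2$.

From then on it may rest at $-a$. It may also jump to $2a$ and rest there. Indeed, at $t=\pi/2$ the force is $F=1+(r+a)^2(2a-r)$, which is at least $1$ on $[-a,2a]$. The straight transition therefore has cost $|D|\int_{-a}^{2a}F\,dr$, equal to the energy drop. Both evolutions are BV solutions, so exceptions must be allowed in Corollary 4.

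**With state noise only.** Let $g_1=1$, with all other $g_k$ and all $b_k$ zero. Take $u_0=1$ and $f\equiv1-2a^3$. On constants,
$$F(r)=1-(r-a)^2(r+2a).$$
The stable constants form an interval $[-2a,r_1]$ with $r_1>1$. We have $F(-2a)=F(a)=1$ and $F(r_1)=-1$.

Consider $1+B^1$ reflected in $[a,r_1]$, and $1+B^1$ reflected in $[-2a,r_1]$. Both processes are continuous and stable, and both satisfy $F\,dz=|dz|$. Itô's formula gives (E) for each, so they are two distinct BV solutions. Thus the Brownian load in Theorem 3 cannot be replaced by an arbitrary nonzero state noise.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BS] H. Brezis, G. Stampacchia, Sur la régularité de la solution d'inéquations elliptiques, *Bull. Soc. Math. France* 96 (1968).

[CD] L. Courte, P. Dondl, Viscosity solutions for doubly-nonlinear evolution equations, arXiv:2003.05751.

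[DLN] N. Dirr, S. Luckhaus, M. Novaga, A stochastic selection principle in case of fattening for curvature flow, *Calc. Var. PDE* 13 (2001), 405–425.

[EM] M. Efendiev, A. Mielke, On the rate-independent limit of systems with dry friction and small viscosity, *J. Convex Anal.* 13 (2006).

[K] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[LR] W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.

[LS] P.-L. Lions, P. E. Souganidis, Fully nonlinear stochastic PDE with semilinear stochastic dependence, *C. R. Acad. Sci. Paris* 331 (2000).

[Me] M. Métivier, *Semimartingales*, de Gruyter, 1982.

[Mi] A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, *Phys. Rev. Lett.* 68 (1992).

[MRS] A. Mielke, R. Rossi, G. Savaré, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, *J. Eur. Math. Soc.* 18 (2016), 2107–2165.

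[MT] A. Mielke, F. Theil, On rate-independent hysteresis models, *NoDEA* 11 (2004).

[MZ] A. Mielke, S. Zelik, On the vanishing-viscosity limit in parabolic systems with rate-independent dissipation terms, *Ann. Sc. Norm. Super. Pisa* 13 (2014).

[OSS] C. Orrieri, L. Scarpa, U. Stefanelli, Weak stability by noise for approximations of doubly nonlinear evolution equations, arXiv:2507.17331.

[RS] R. Rossi, G. Savaré, A characterization of energetic and BV solutions to one-dimensional rate-independent systems, *Discrete Contin. Dyn. Syst. Ser. S* 6 (2013).

[RSS] F. Rindler, S. Schwarzacher, E. Süli, Regularity and approximation of strong solutions to rate-independent systems, arXiv:1702.01427.

[SS] L. Scarpa, U. Stefanelli, Rate-independent stochastic evolution equations: parametrized solutions, arXiv:2109.15208.

[SY] P. E. Souganidis, N. K. Yip, Uniqueness of motion by mean curvature perturbed by stochastic noise, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 21 (2004), 1–23.
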